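\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mh}{\mathcal H}
\newcommand{\md}{\mathcal D}
\newcommand{\mg}{\mathcal G}
\newcommand{\fa}{\mathfrak A}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ee}{\mathsf e}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\dd}{\mathrm d}
\newcommand{\ep}{\epsilon}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\dom}{\operatorname{dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{A Hilbert space construction and exact solution of timelike Liouville field theory on the cylinder}
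\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Timelike Liouville theory models two-dimensional quantum gravity with positive curvature. Chatterjee's recent Lorentzian construction is confined to the integer screening sector and does not yield a Hilbert space. We quantize the same action on a Hilbert space, with a real field and no screening condition, and solve it exactly for all $0<b<1$. We prove that the time-sliced real-time path integral converges, and that on a causal diamond it equals Faddeev's quantum dilogarithm of the volume operator. The evolution is local and conformally covariant. For positive curvature it is a contraction. The missing norm is the probability of having reached future conformal infinity, which we construct as a random curve. A universe that leaves the big bang with momentum $P$ reaches infinity with probability exactly $1-e^{-4\pi P/b}$. For negative curvature the evolution is unitary and asymptotically complete. It then defines a Haag--Kastler net of von Neumann algebras, whose complex conjugate is a net for ordinary Liouville theory. Positivity is obtained by giving the conformal factor negative energy, so the theory is not a Wick rotation of the Euclidean theory with $c\le1$.

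\medskip
\noindent{\scriptsize{\it Key words and phrases.} Timelike Liouville field theory, two-dimensional quantum gravity, quantum dilogarithm, algebraic quantum field theory.}

\noindent{\scriptsize{\it 2020 Mathematics Subject Classification.} 81T08, 81T05, 83C45, 81T40.}
\end{abstract}

\tableofcontents

\section{Introduction}

Liouville field theory describes the conformal factor of the metric in two-dimensional quantum gravity. Its spacelike version has been constructed and solved in Euclidean signature by probabilistic methods \cite{DKRV,GKRV,BGKRV}. The timelike version, whose kinetic term has the opposite sign, is the one that describes de Sitter universes \cite{ST,AHK}. Chatterjee constructed Euclidean correlation functions for it \cite{C1,C2}, and then a Lorentzian theory on the cylinder \cite{C3}. The latter requires an integer number of screening charges, and its Hermitian form is proved to be indefinite for small $b$. Positivity, the spectrum condition, the time-slice axiom and the Reeh--Schlieder property are listed there as missing. Positivity matters most. Without it the theory assigns no probability to any event, such as the event that the universe inflates.

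In this paper we quantize the action of \cite{C3} on a Hilbert space and solve the resulting theory. A field with a negative kinetic term can have positive energy or positive norm, but not both \cite{CJZ}. Continuation from Euclidean signature selects positive energy. We select positive norm, so that the field stays real and its kinetic energy is negative. The difficulty is that, for positive curvature, the interaction is then an exponential potential of the unstable sign. Classical solutions blow up in finite time, and there is no Euclidean measure to start from.

Our first main result is that the real-time path integral nevertheless converges, for either sign of the cosmological constant $\mu$, and can be evaluated. If $K_D$ is the renormalized volume of a causal diamond $D$, then
\[
 \mathrm T\exp\Bigl(-i\mu\int_D :\!e^{2b\phi}\!:\Bigr)=\Phi\bigl(\log(-2\mu\sin(\pi b^2)K_D)\bigr),
\]
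where $\Phi$ is the quantum dilogarithm. This is an identity between bounded operators in the continuum theory. It determines the evolution between any two piecewise null Cauchy curves as a finite product.

Our second main result concerns positive curvature. The approximations to the path integral are unitary but their limit is not, because part of the wave function escapes to infinite expansion rate. We show that the lost norm defines a probability law for the position of future conformal infinity. We compute exactly the probability that infinity is reached, and we recover the classical de Sitter blow-up as $b\to0$.

Our third main result concerns the opposite sign of $\mu$. There the theory is unitary, and we obtain a conformally covariant net of von Neumann algebras with the other three properties listed above. Up to complex conjugation this is ordinary Liouville theory, for which, as far as we know, no Haag--Kastler net had been constructed.

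Several ingredients come from earlier work. The operator approach to Liouville theory goes back to \cite{CT,GN}. Teschner \cite{T} used the positivity of the chiral screening charges, their Weyl relations, and the quantum dilogarithm to build vertex operators, at a level that he describes as somewhat formal. The quantum dilogarithm generates the evolution of the lattice Liouville model of Faddeev, Kashaev and Volkov \cite{FKV}; for related light-cone lattices see \cite{RT,MT}. These are the works closest to ours. What is new here is the construction of the volume operators with their exact relations, the proof that the lattice evolution is the continuum path integral, and the treatment of $\mu>0$. We use the pentagon identity \cite{FKV,W} and the spectral theorem for Kashaev's operator \cite{K,TF} as known results. Nelson \cite{N} showed that Feynman integrals for singular attractive potentials can give contractions, and we borrow his idea of passing through complex parameters. For the zero mode alone, the unstable Liouville potential has been studied with unitary \cite{FS} and nonunitary \cite{LR} evolution. Nets built from local $S$-matrices were obtained for the sine-Gordon model in \cite{BFR}.

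The proof has three steps. First, the volumes of two adjacent diamonds form a Weyl pair whose form sum is the volume of the union. By the pentagon identity, the dilogarithms of the volumes therefore multiply exactly. Second, for suitable complex $\mu$ we compare this exact product with the time-sliced one, using dissipation and a fractional moment bound. Third, translating the zero mode rescales $\mu$, and this carries the convergence to every real $\mu$.

The results are stated in \S\ref{sec:results}. The volume operators are constructed in \S\ref{sec:vol}, and the path integral is evaluated in \S\ref{sec:path}. Long times, future infinity and the net are treated in \S\ref{sec:long}. The appendix collects facts about the quantum dilogarithm and the free field.

\section{Results}\label{sec:results}
We begin with the classical model, and then state the results in the order in which they are proved.

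\subsection{Heuristic description of the model}
Let $M:=\R\times(\R/2\pi\Z)$, with points $z=(t,x)$, null coordinates $u=t+x$ and $v=t-x$, and measure $\dd z=\dd t\,\dd x$. Throughout, $0<b<1$ and $\mu\in\R\setminus\{0\}$. The action is
\[
 \mathsf S(\phi):=\frac1{4\pi}\int_M\bigl\{-(\partial_t\phi)^2+(\partial_x\phi)^2-4\pi\mu e^{2b\phi}\bigr\}\,\dd z .
\]
Apart from the length of the circle, this is the action of \cite{C3}. Its equation of motion, $(\partial_t^2-\partial_x^2)\phi=4\pi b\mu e^{2b\phi}$, says that the metric $e^{2b\phi}(-\dd t^2+\dd x^2)$ has scalar curvature $8\pi b^2\mu$. The timelike theory proper has $\mu>0$. For $\mu<0$, $-\mathsf S$ is the action of ordinary Liouville theory.

A \emph{diamond} is the image in $M$ of a rectangle $D=I\times J$ in the coordinates $(u,v)$, where $I,J$ are open intervals of length at most $2\pi$. It is \emph{proper} if both lengths are less than $2\pi$. In that case its causal complement $D'$ is also a proper diamond. A \emph{wave} is a real solution of the free wave equation. The classical solution for which $b\phi$ agrees with a wave $\varphi$ on the past boundary of $D$ is
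\begin{equation}\label{eq:classical}
 b\phi(z)=\varphi(z)-\log\Bigl(1-2\pi b^2\mu\int_{D_z}e^{2\varphi}\Bigr),
\end{equation}
where $D_z$ is the part of $D$ in the past of $z$. For $\mu>0$ it blows up where the argument of the logarithm vanishes. This curve is the future conformal infinity of a de Sitter spacetime.

In the interaction picture, the integral of $e^{i\mathsf S}$ over real fields, with the interaction switched on in a region $O$, is the time-ordered exponential of $-i\mu\int_Oe^{2b\phi}$. Our aim is to construct and compute this operator.

\subsection{The Hilbert space and the volume operators}
Let $\mh$ be the bosonic Fock space over $\ell^2(\Z)$, with Fock vacuum $\Omega$. Write $a(k)=\sum\bar k_na_n$ and $a^*(k)=\sum k_na_n^*$. Inner products are linear in the second argument. The free field is $\phi(z):=a(k_z)+a^*(k_z)$, where
\[
 k_z(0):=\tfrac12-it,\qquad k_z(n):=\frac{e^{-inu}}{\sqrt{2n}},\qquad k_z(-n):=\frac{e^{-inv}}{\sqrt{2n}}\qquad(n\ge1).
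\]
Its spatial mean is $q+2Pt$, where $q:=\frac12(a_0+a_0^*)$, $P:=\frac i2(a_0-a_0^*)$ and $[P,q]=i/2$. Thus $P$ measures the expansion rate. We have $[\partial_t\phi(t,x),\phi(t,x')]=2\pi i\delta(x-x')$, which is the canonical commutation relation for $\mathsf S$. The free Hamiltonian is $-H_0$, where
\[
 H_0:=2P^2+N_++N_-,\qquad N_\pm:=\sum_{n\ge1}n\,a_{\pm n}^*a_{\pm n}.
\]

Let $\fs$ be the space of rapidly decreasing sequences. For $h\in\fs$, the Weyl operator $W(h):=e^{a^*(h)-a(h)}$ satisfies $W(h)^*\phi W(h)=\phi+\varphi_h$, where $\varphi_h(z):=2\Re\inn{k_z,h}$. Every smooth wave is of the form $\varphi_h$. Let $\md$ be the span of the coherent vectors $\ee(h):=e^{a^*(h)}\Omega$, $h\in\fs$. Normal ordering the nonzero modes gives
\[
 :\!e^{2b\phi(z)}\!:\;=E(z)^*E(z),\qquad E(z):=e^{b^2|k_z(0)|^2}e^{2ba(k_z)},
\]
where $e^{a(k)}\ee(h)=e^{\inn{k,h}}\ee(h)$. For a diamond $D$, define
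\[
 \fk_D(\psi):=\int_D\|E(z)\psi\|^2\,\dd z,\qquad\psi\in\md .
\]
This form is closable (Lemma \ref{lem:second}), and we use the same symbol for its closure. The associated positive self-adjoint operator $K_D$ is the \emph{volume operator} of $D$. It is injective (Lemma \ref{lem:shift}).

\subsection{The real-time path integral}
A \emph{grid} is a finite union of complete null lines in $M$, with at least one in each direction. Its \emph{cells} are the components of its complement. They are diamonds, partially ordered by causality. A \emph{polygon} is a finite union of cells of some grid; boundary lines are ignored in such unions. If $O$ is the union of the cells $R_1,\dots,R_N$ of a grid $\mg$, listed so that no cell comes before a cell in its past, define
\[
 S_\mg(O):=e^{-i\mu K_{R_N}}\cdots e^{-i\mu K_{R_1}}.
\]
This unitary operator is the time-sliced path integral. It does not depend on the listing (Lemma \ref{lem:exchange}).

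Faddeev's quantum dilogarithm is the function
\begin{equation}\label{eq:Phi}
 \Phi(w):=\exp\Bigl(\frac14\int_{\R+i0}\frac{e^{-iwp}}{\sinh(\pi p)\sinh(\pi b^2p)}\,\frac{\dd p}p\Bigr),\qquad|\Im w|<\pi(1+b^2).
\end{equation}
Define $\zeta$ by
\begin{equation}\label{eq:zeta}
 e^\zeta=-2\mu\sin(\pi b^2),
\end{equation}
with $\Im\zeta=0$ if $\mu<0$ and $\Im\zeta=\pi$ if $\mu>0$.

\begin{thm}[Exact evaluation of the path integral]\label{thm:main}
Let $O$ be a polygon, and let $\mg$ range over the grids in which $O$ is a union of cells. As the mesh of $\mg$ tends to zero, $S_\mg(O)$ converges weakly to a contraction $S(O)$. For a diamond,
\[
 S(D)=\Phi(\zeta+\log K_D).
\]
In general $S(O)=S(R_N)\cdots S(R_1)$, where $R_1,\dots,R_N$ are the cells of $O$ in any such grid, listed as above. Moreover:
\begin{enumerate}
\item If $\mu<0$, then $S(O)$ is unitary and the convergence is strong.
\item If $\mu>0$, then
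\begin{equation}\label{eq:defect}
 S(D)^*S(D)=\Bigl[1+\bigl(2\mu\sin(\pi b^2)K_D\bigr)^{1/b^2}\Bigr]^{-1}.
\end{equation}
Also, $f(P)S_\mg(O)\to f(P)S(O)$ strongly for every bounded Borel function $f$ that vanishes near $+\infty$.
\item For any polygons $O_0,\dots,O_k$ and any $h_1,\dots,h_k\in\fs$, the product
\[
 S_\mg(O_k)W(h_k)\cdots S_\mg(O_1)W(h_1)S_\mg(O_0)
\]
converges weakly to the same product with $S$ in place of $S_\mg$.
\end{enumerate}
\end{thm}

The proof is in \S\ref{sec:path}. Item 3 gives correlation functions of exponentials of the smeared field, with no condition on the charges. Item 2 explains the loss of norm. For a unit vector $\psi$, the law of $P$ in the state $S_\mg(O)\psi$ converges to a law on $\R\cup\{+\infty\}$, with an atom of mass $1-\|S(O)\psi\|^2$ at $+\infty$. Thus $\|S(O)\psi\|^2$ is the probability that the field does not blow up in $O$. The next result shows that \eqref{eq:defect} is the quantum form of the blow-up criterion in \eqref{eq:classical}.

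\begin{prop}[Classical limit]\label{prop:classical}
Fix $h\in\fs$, $\tilde\mu>0$ and a diamond $D$. Let $\mu=\tilde\mu/b^2$ and $\psi_b=W(h/b)\Omega$. As $b\to0$, $\|S(D)\psi_b\|^2$ tends to $1$ if $2\pi\tilde\mu\int_De^{2\varphi_h}<1$, and to $0$ if $2\pi\tilde\mu\int_De^{2\varphi_h}>1$.
\end{prop}

\subsection{Locality and conformal covariance}
A \emph{zigzag} is a closed curve $t=\Sigma(x)$, where $\Sigma$ is piecewise linear with slopes $\pm1$. If $\Sigma\le\Sigma'$, the region between the two curves is a polygon, and we write $S(\Sigma',\Sigma)$ for its operator. For a proper diamond $D$, let $\fa_0(D)$ be the von Neumann algebra generated by the operators $e^{i\phi(f)}$ with $f\in C_c^\infty(D,\R)$.

Let $G$ be the group of conformal maps $g(u,v)=(g_1(u),g_2(v))$, where $g_1,g_2$ are smooth diffeomorphisms of $\R$ that commute with translation by $2\pi$. Put $\mathcal J_g:=g_1'g_2'$ and $Q:=b+b^{-1}$. There is a projective unitary representation $U$ of $G$ on $\mh$ such that
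\begin{equation}\label{eq:U}
 U(g)^*\phi(gz)U(g)=\phi(z)-\tfrac Q2\log\mathcal J_g(z);
\end{equation}
see Lemma \ref{lem:implement}. It commutes with $P$, since $2\pi P=\phi(u+2\pi,v)-\phi(u,v)$. It is the complex conjugate of the usual free field representation of central charge $1+6Q^2$ \cite[\S2.2]{T}.

\begin{thm}[Locality and covariance]\label{thm:local}
If $\Sigma\le\Sigma'\le\Sigma''$, then $S(\Sigma'',\Sigma)=S(\Sigma'',\Sigma')S(\Sigma',\Sigma)$. For every proper diamond, $S(D)\in\fa_0(D)$. For every polygon $O$ and every $g\in G$, we have $U(g)S(O)U(g)^*=S(gO)$.
\end{thm}

\begin{remark}[Coupling to matter]
Since $U$ is a conjugate representation, its anomaly is cancelled by conformal matter of central charge $1+6Q^2=26-(1-6(b^{-1}-b)^2)$. This is the same relation between $b$ and the matter as in the usual formulation of timelike Liouville gravity with ghosts.
\end{remark}

\subsection{From the big bang to future infinity}
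Let $\mh_\pm$ be the subspace of $\mh$ where $\pm P>0$. On $\mh_+$ the free field tends to $-\infty$ in the past, so $\mh_+$ describes universes that start from a big bang. Let $\sigma\in G$ be the map $(u,v)\mapsto(u+2\pi,v)$. It advances time by $\pi$ and commutes with $G$.

\begin{thm}[Big bang states]\label{thm:wave}
For every zigzag $\Sigma$, the strong limit
\[
 \Theta_\Sigma:=\lim_{n\to\infty}S(\Sigma,\sigma^{-n}\Sigma)
\]
exists on $\mh_+$. It satisfies $\Theta_{\Sigma'}=S(\Sigma',\Sigma)\Theta_\Sigma$ for $\Sigma\le\Sigma'$, and $\Theta_{g\Sigma}=U(g)\Theta_\Sigma U(g)^*$ for $g\in G$.

If $\mu<0$, then $\Theta_\Sigma$ is unitary from $\mh_+$ onto $\mh$. In this case $\Theta_{\sigma^n\Sigma}$ converges strongly, as $n\to\infty$, to a unitary $\mathcal R:\mh_+\to\mh_-$ that does not depend on $\Sigma$, and $P\mathcal R=-\mathcal RP$.
\end{thm}

Let $\mathcal T$ be the set of $1$-Lipschitz functions on the circle, together with the constants $\pm\infty$. It is compact and metrizable in the topology of pointwise convergence. We interpret the graph of $\tau\in\mathcal T$ as future infinity.

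\begin{thm}[The law of future infinity]\label{thm:scri}
Let $\mu>0$, and let $\psi\in\mh_+$ be a unit vector. There is a unique probability measure $\mathbb P_\psi$ on $\mathcal T$ such that
\[
 \mathbb P_\psi(\tau\ge\Sigma)=\|\Theta_\Sigma\psi\|^2\qquad\text{for every zigzag }\Sigma .
\]
The measure $\mathbb P_{U(g)\psi}$ is the image of $\mathbb P_\psi$ under $g$. Moreover, $\mathbb P_\psi(\tau\equiv-\infty)=0$ and
\begin{equation}\label{eq:prob}
 \mathbb P_\psi(\tau\equiv+\infty)=\inn{\psi,e^{-4\pi P/b}\psi}.
\end{equation}
\end{thm}

Classically, every big bang solution with $\mu>0$ reaches infinity. By \eqref{eq:prob}, a quantum universe of momentum $P$ fails to do so with probability $e^{-4\pi P/b}$, whatever the state of its other modes. The same exponential appears in the minisuperspace discussion of \cite{ST}. Both theorems are proved in \S\ref{sec:long}.

\subsection{The Haag--Kastler net}
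Let $\mu<0$. For a proper diamond $D$, choose a zigzag $\Sigma$ through its two spatial corners, and define a von Neumann algebra on $\mh_+$ by
\[
 \fa(D):=\Theta_\Sigma^*\,\fa_0(D)\,\Theta_\Sigma .
\]

\begin{thm}[The net]\label{thm:net}
The algebra $\fa(D)$ does not depend on $\Sigma$, and the following hold.
\begin{enumerate}
\item \emph{Isotony.} If $D_1\subseteq D_2$, then $\fa(D_1)\subseteq\fa(D_2)$.
\item \emph{Locality and Haag duality.} $\fa(D)'=\fa(D')$.
\item \emph{Covariance.} $U(g)\fa(D)U(g)^*=\fa(gD)$ for all $g\in G$.
\item \emph{Spectrum condition.} The null translations are generated by $-(P^2+N_\pm)\le0$.
\item \emph{Time-slice property.} If an open set contains the graph of a $1$-Lipschitz function, then the algebras of the diamonds inside it generate $\mathcal B(\mh_+)$.
\item \emph{Reeh--Schlieder property.} Every nonzero vector of bounded energy in $\mh_+$ is cyclic for every $\fa(D)$.
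\end{enumerate}
\end{thm}

Complex conjugation reverses the signs of the action and of the energy. It turns this net into a positive energy net for ordinary Liouville theory, with central charge $1+6Q^2$. Each momentum $P>0$ occurs once, as in the Euclidean theory \cite{GKRV}.

\subsection{What is not proved}
We close this section with the limits of these results.
\begin{enumerate}
\item Our theory shares its action with that of \cite{C3}, but it uses a different representation of the field. We do not make the form of \cite{C3} positive, and we do not obtain the timelike DOZZ formula.
\item For $\mu>0$ we do not obtain a Haag--Kastler net. The construction above needs unitary evolution, which \eqref{eq:defect} rules out.
\item For $\mu<0$ the energy spectrum is continuous, so there is no vacuum vector. We do not construct pointlike vertex operators, and we do not prove that the net is the Wick rotation of the probabilistic theory.
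\end{enumerate}

\section{Construction of the volume operators}\label{sec:vol}
Put $\hbar:=2\pi b^2$, and write $|R|$ for the area of $R$. Constants $C,c>0$ may change from line to line. Closed forms are extended by $+\infty$ outside their domains, so they are lower semicontinuous on $\mh$. The form sum of positive operators is denoted by $\dotplus$. For self-adjoint $\sx,\sy$, the notation $[\sy,\sx]=i\kappa$ always means the Weyl relation
\[
 e^{is\sy}e^{is'\sx}e^{-is\sy}=e^{-i\kappa ss'}e^{is'\sx},\qquad s,s'\in\R .
\]
Real linear combinations of such operators are understood as their self-adjoint closures.

\subsection{Second moments}
\begin{lmm}\label{lem:second}
The form $\fk_D$ comes from a positive symmetric operator on $\md$. Hence it is closable, and $\md\subseteq\dom K_D$. If $R=I\times J$ lies in a fixed compact set and $|I|,|J|\le1$, then for all $h\in\fs$,
\[
 \|K_R\ee(h)\|^2\le C|R|^{2-2b^2}e^{\|h\|^2+4b\sup_R\varphi_h}\bigl(1+|I|\sup_R|\partial_u\varphi_h|\bigr)\bigl(1+|J|\sup_R|\partial_v\varphi_h|\bigr).
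\]
\end{lmm}
\begin{proof}
Every diamond is a finite union of such $R$. For $\frac12\le\varrho<1$, put $k^\varrho_z(n):=\varrho^{|n|}k_z(n)$ and
\[
 \Xi_\varrho:=\int_Re^{2b^2|k_z(0)|^2+2b\inn{k_z,h}}\,\ee(h+2bk_z^\varrho)\,\dd z .
\]
As $\varrho\uparrow1$, we have $\inn{\psi,\Xi_\varrho}\to\fk_R(\psi,\ee(h))$ for each $\psi\in\md$. It therefore suffices to prove the stated bound for $\limsup\|\Xi_\varrho\|^2$. Since $\inn{\ee(h),\ee(h')}=e^{\inn{h,h'}}$,
\begin{equation}\label{eq:Xi}
 \|\Xi_\varrho\|^2=e^{\|h\|^2}\int_{R^2}F_\varrho(z,z')\Lambda_\varrho(u-u')\Lambda_\varrho(v-v')\,\dd z\,\dd z',
\end{equation}
where $\Lambda_\varrho(s):=(1-\varrho^2e^{is})^{-2b^2}$, and $F_\varrho$ converges in $C^\infty$ to
\[
 \exp\bigl\{2b\varphi_h(z)+2b\varphi_h(z')+2b^2|k_z(0)|^2+2b^2|k_{z'}(0)|^2+4b^2\overline{k_z(0)}k_{z'}(0)\bigr\}.
\]
The function $\Lambda_\varrho$ is holomorphic in the closed upper half-plane. There $|\Lambda_\varrho(s)|\le C|s|^{-2b^2}$ for $|s|\le1$, uniformly in $\varrho$. For $0<\ell\le1$, let $\tilde\Lambda$ be its primitive that vanishes at $\ell$. Integrating along the positive axis, and then along a semicircle if $s<0$, gives
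\[
 |\tilde\Lambda(s)|\le C|s|^{1-2b^2}+C\int_{|s|}^\ell r^{-2b^2}\dd r,\qquad-\ell\le s\le\ell .
\]
Since $b<1$, it follows that $\int_{-\ell}^\ell|\tilde\Lambda|\le C\ell^{2-2b^2}$. Now integrate by parts once in $u$, with $\ell=|I|$, and once in $v$, with $\ell=|J|$. The integral in \eqref{eq:Xi} is then at most
\[
 C|R|^{2-2b^2}\sup\bigl(|F_\varrho|+|I||\partial_uF_\varrho|+|J||\partial_vF_\varrho|+|I||J||\partial_u\partial_vF_\varrho|\bigr).
\]
As $\partial_u\partial_v\varphi_h=0$, this gives the claim.
\end{proof}

\subsection{Shifts of the field and locality}
\begin{lmm}\label{lem:shift}
For $h\in\fs$, we have, as forms,
\[
 e^{2b\inf_D\varphi_h}K_D\le W(h)^*K_DW(h)\le e^{2b\sup_D\varphi_h}K_D .
\]
The operator $K_D$ is injective. If $D$ is proper, then $K_D$ is affiliated with $\fa_0(D)$.
\end{lmm}
\begin{proof}
The operator $W(h)$ preserves $\md$, and $E(z)W(h)=e^{2b\inn{k_z,h}}W(h)E(z)$ on $\md$. This gives the inequalities on $\md$, and hence for the closed forms. They show that $\ker K_D$ is invariant under all Weyl operators. These act irreducibly and $K_D\ne0$, so the kernel is trivial. They also show that $K_D$ commutes with $W(h)$ whenever $\varphi_h$ vanishes on $D$. By Lemma \ref{lem:duality}, such operators generate $\fa_0(D)'$.
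\end{proof}

The Weyl operator $e^{isP/b}$ shifts the field by a constant. So, with $\sy:=2\pi bP$,
\begin{equation}\label{eq:scale}
 e^{-isP/b}K_De^{isP/b}=e^sK_D,\qquad\text{that is,}\qquad[\sy,\log K_D]=i\hbar .
\end{equation}

\subsection{Conformal covariance}
A \emph{Gaussian vector} is a vector
\[
 \Gamma(Z,h):=\exp\Bigl(\tfrac12\sum Z_{mn}a_m^*a_n^*+a^*(h)\Bigr)\Omega,
\]
where $h\in\fs$, and $Z$ is a symmetric matrix with rapidly decreasing entries and $\|Z\|<1$. For every bounded sequence $k$,
\begin{equation}\label{eq:gauss}
 e^{a(k)}\Gamma(Z,h)=e^{\frac12\inn{k,Z\bar k}+\inn{k,h}}\,\Gamma(Z,h+Z\bar k).
\end{equation}
Thus the pair $(\Gamma,E(\cdot)\Gamma)\in\mh\oplus L^2(D;\mh)$ depends continuously on $(Z,h)$, and holomorphically along complex lines.

Differentiating in $h$ at $(0,0)$ shows that all polynomials in the $a_n^*$, applied to $\Omega$, lie in $\dom\fk_D$. If $Z$ and $h$ have finite support, the Taylor series of $w\mapsto\Gamma(w^2Z,wh)$ has such polynomials as coefficients, and it converges at $w=1$ in the graph norm. Finally we may truncate $Z$ and $h$. So all Gaussian vectors lie in $\dom\fk_D$, and the defining formula for $\fk_D$ holds on their span and on polynomials.

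\begin{lmm}\label{lem:cov}
For $g\in G$, we have $U(g)K_DU(g)^*=K_{gD}$.
\end{lmm}
\begin{proof}
Let $\rho$ range over smooth probability densities that concentrate at a point $z$, and put $k_\rho:=\int\rho(z')k_{z'}\,\dd z'$. For a finite combination $\Gamma$ of Gaussian vectors, \eqref{eq:gauss} gives
\[
 \|e^{b\phi(\rho)}\Gamma\|^2=e^{2b^2\|k_\rho\|^2}\|e^{2ba(k_\rho)}\Gamma\|^2=e^{2b^2\mathcal E(\rho)}\bigl(\|E(z)\Gamma\|^2+o(1)\bigr),
\]
where
\[
 \mathcal E(\rho):=\sum_{n\ne0}|k_\rho(n)|^2=-\frac12\iint\log\bigl|(1-e^{i(u-u')})(1-e^{i(v-v')})\bigr|\,\rho(z)\rho(z')\,\dd z\,\dd z' .
\]
For the push-forward $g_*\rho$, we have $\mathcal E(g_*\rho)-\mathcal E(\rho)\to-\frac12\log\mathcal J_g(z)$.

Take $\psi\in\md$. By Lemma \ref{lem:implement}, $U(g)\psi$ is a finite combination of Gaussian vectors. By \eqref{eq:U},
\[
 \|e^{b\phi(g_*\rho)}U(g)\psi\|^2=e^{-bQ\int\rho\log\mathcal J_g}\|e^{b\phi(\rho)}\psi\|^2 .
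\]
Passing to the limit and using $bQ=1+b^2$, we get $\mathcal J_g(z)\|E(gz)U(g)\psi\|^2=\|E(z)\psi\|^2$. Hence $\fk_{gD}(U(g)\psi)=\fk_D(\psi)$. This extends from $\md$ to $\dom\fk_D$. The same statement for $g^{-1}$ completes the proof.
\end{proof}

We may take $U(\sigma)=e^{-2\pi iP^2}$. So Lemma \ref{lem:cov} and \eqref{eq:scale} give
\begin{equation}\label{eq:sigma}
 \log K_{\sigma^nD}=\log K_D+2n\sy,\qquad n\in\Z .
\end{equation}

\subsection{Exchange relations}
Let $\varepsilon(I,I')$ be $1$, $0$ or $-1$ according as $I$ lies to the right of $I'$, equals $I'$, or lies to the left of $I'$.

\begin{lmm}\label{lem:exchange}
Let $R=I\times J$ and $R'=I'\times J'$ be cells of a grid that lie in a common diamond, written in the coordinates of that diamond. Then
\[
 [\log K_R,\log K_{R'}]=i\hbar\bigl(\varepsilon(I,I')+\varepsilon(J,J')\bigr).
\]
The volumes of causally unrelated cells commute. Any two cells of a grid satisfy a Weyl relation with some constant.
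\end{lmm}
\begin{proof}
We first treat one chirality. Let $\mh_{\rm c}$ be the Fock space of the modes $n\ge0$, and let
\[
 X(u):=q+Pu+\sum_{n\ge1}\frac{a_ne^{inu}+a_n^*e^{-inu}}{\sqrt{2n}} .
\]
Then $[X(u),X(u')]=\frac{i\pi}2\operatorname{sgn}(u-u')$ for $|u-u'|<2\pi$. Let $\md_{\rm c}$ be spanned by the products of a function $e^{-P^2/2+\alpha P}$, $\alpha\in\mathbb C$, with a coherent vector of the nonzero modes. Let $A(I)$ be the operator of the closure of the form $\int_I:\!e^{2bX(u)}\!:\dd u$ on $\md_{\rm c}$. Lemmas \ref{lem:second}, \ref{lem:shift} and \ref{lem:duality} hold for $A(I)$, by the same proofs with one variable instead of two. In particular, if $|I|<2\pi$, then $A(I)$ is affiliated with the algebra $\mathfrak M(I)$ generated by the $e^{iX(\rho)}$, $\rho\in C_c^\infty(I,\R)$.

Suppose that $I$ lies to the right of $I'$, and let $\rho\in C_c^\infty(I',\R)$. On $I$ we have $e^{-iX(\rho)}Xe^{iX(\rho)}=X-\frac\pi2\int\rho$. Hence $e^{-iX(\rho)}A(I)e^{iX(\rho)}=e^{-\pi b\int\rho}A(I)$, which can be rewritten as
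\[
 A(I)^{is}e^{iX(\rho)}A(I)^{-is}=e^{-i\pi bs\int\rho}e^{iX(\rho)} .
\]
So conjugation by $A(I)^{is}$ agrees on $\mathfrak M(I')$ with the shift $X\mapsto X-\pi bs$. This shift multiplies $A(I')$ by $e^{-\hbar s}$. Therefore $[\log A(I),\log A(I')]=i\hbar$.

Next, consider $\mh_{\rm c}\otimes\mh_{\rm c}$, with fields $X_1,X_2$. Put $q=q_1+q_2$, $P=(P_1+P_2)/2$ and $\omega=P_1-P_2$. Then
\[
 \mh_{\rm c}\otimes\mh_{\rm c}=L^2(\R,\dd\omega;\mh),\qquad X_1(u)+X_2(v)=\phi(z)+\omega x .
\]
Let $K_R^\omega$ be defined like $K_R$, with the weight $e^{2b\omega x}$ in the integral. We claim that
\begin{equation}\label{eq:double}
 \tfrac12A(I)\otimes A(J)=\int^\oplus K_R^\omega\,\dd\omega .
\end{equation}
The two forms agree on $\md_{\rm c}\otimes\md_{\rm c}=\operatorname{span}\{e^{-\omega^2/4+\alpha\omega}\}\otimes\md$. This space is a form core for the left side, being a tensor product of cores. It is also one for the right side, because the functions $e^{-\omega^2/4+\alpha\omega}$ are total in $L^2(e^{C|\omega|}\dd\omega)$ and
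\[
 e^{-C|\omega-\omega'|}K_R^{\omega'}\le K_R^\omega\le e^{C|\omega-\omega'|}K_R^{\omega'} .
\]
This proves \eqref{eq:double}, and hence the desired relation for $K_R^\omega$ and $K_{R'}^\omega$ for almost every $\omega$. The last display also shows that $K_R^\omega$ is injective and norm resolvent continuous in $\omega$. So $(K_R^\omega)^{is}$ is strongly continuous in $\omega$, and the relation holds at $\omega=0$.

Finally, index the cells by $(i,j)\in\Z^2$ modulo $(m_1,-m_2)$, where $m_1,m_2$ are the numbers of lines in the two directions. One cell precedes another if they have indices with $i\le i'$ and $j\le j'$. Inside a diamond this is the product order. Two unrelated cells have indices with $0<i'-i<m_1$ and $0<j-j'<m_2$. So they lie in a common diamond, and the two signs cancel. Every cell is $\sigma^n$ of a cell in one fixed diamond with sides $2\pi$, so the last assertion follows from \eqref{eq:scale} and \eqref{eq:sigma}.
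\end{proof}

\subsection{Additivity}
\begin{lmm}\label{lem:add}
If a diamond $D$ is the union of the cells $R_1,\dots,R_N$ of a grid, then $K_D=K_{R_1}\dotplus\cdots\dotplus K_{R_N}$.
\end{lmm}
\begin{proof}
The closed form $\sum_j\fk_{R_j}$ extends $\fk_D$. We must show that every $\psi$ in its domain lies in $\dom\fk_D$. Let $\mathcal C$ be the finite set of cells whose closures meet $\overline D$.

Suppose first that $\psi\in\dom\fk_R$ for all $R\in\mathcal C$. For $\eta\in\mh$ put
\[
 \nu(\eta):=\sup\bigl\{|\inn{K_D\chi,\eta}|:\chi\in\md,\ \fk_D(\chi)\le1\bigr\}.
\]
This is a lower semicontinuous seminorm, possibly infinite, and $\nu^2=\fk_D$ on $\dom\fk_D$. For $|s|\le\delta$, with $\delta$ small, the time translates $R+s$ of the cells $R\in\mathcal C$ cover $D$ and cut it into diamonds $R'$. For $\chi\in\md$ we have $K_D\chi=\sum K_{R'}\chi$. By the Cauchy--Schwarz inequality, $\nu(\eta)^2\le\sum_{R\in\mathcal C}\fk_{R+s}(\eta)$. Lemmas \ref{lem:shift} and \ref{lem:cov} now give
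\begin{equation}\label{eq:nu}
 \nu\bigl(e^{\alpha a_0^*-\bar\alpha a_0}e^{-isH_0}\psi\bigr)\le Ce^{C|\alpha|},\qquad\alpha\in\mathbb C,\ |s|\le\delta .
\end{equation}
Choose a probability density $\rho$ supported in $[-\delta,\delta]$ with $|\hat\rho(p)|\le Ce^{-|p|^{2/3}}$; a Gevrey bump function will do. For $0<\ep<1$ put $\psi_\ep:=e^{-\ep a_0^*a_0}\hat\rho(\ep H_0)\psi$. Then $\psi_\ep\to\psi$ as $\ep\to0$. By \eqref{eq:nu} and Mehler's formula
\[
 e^{-\ep a_0^*a_0}=\frac1{\pi(1-e^{-\ep})}\int_{\mathbb C}e^{-\frac12\coth(\ep/2)|\alpha|^2}e^{\alpha a_0^*-\bar\alpha a_0}\,\dd^2\alpha,
\]
we have $\nu(\psi_\ep)\le C$, uniformly in $\ep$.

We claim that $\psi_\ep\in\dom\fk_D$. Let $\mathcal N:=a_0^*a_0+N_++N_-$. Since $H_0\ge N_++N_-$, the component of $\psi_\ep$ with $\mathcal N=n$ has norm at most $C_\ep e^{-c_\ep n^{2/3}}$. On the other hand, $\sum_n|k_z(n)|^2/\max(1,|n|)$ is bounded on $D$, so $\|a(k_z)\eta\|\le C\|\mathcal N^{1/2}\eta\|$. As $a(k_z)$ lowers $\mathcal N$, the operator $E(z)$ has norm at most $Ce^{C\sqrt n}$ on the subspace $\mathcal N\le n$. So the expansion of $\psi_\ep$ converges in the form norm, which proves the claim. Now $\fk_D(\psi_\ep)=\nu(\psi_\ep)^2\le C$, and lower semicontinuity gives $\psi\in\dom\fk_D$.

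For general $\psi$, put $\psi^\ep:=\prod_{R\in\mathcal C}e^{-\ep(\log K_R)^2}\psi$, in any fixed order. The factor indexed by $R$ maps $\mh$ into $\dom\fk_R$. It is a Gaussian average of the unitaries $K_R^{is}$, and by Lemma \ref{lem:exchange} these multiply each $\fk_{R'}$ by at most $e^{C|s|}$. So every factor is bounded on every $\dom\fk_{R'}$, uniformly in $\ep<1$. Hence the first part applies to $\psi^\ep$, and $\fk_D(\psi^\ep)=\sum_j\fk_{R_j}(\psi^\ep)\le C$. Since $\psi^\ep\to\psi$, we get $\psi\in\dom\fk_D$.
\end{proof}

\subsection{Fractional moments of small cells}
\begin{lmm}\label{lem:frac}
Let $\psi\in\md$ and $0<s<1$. For $R=I\times J$ in a fixed compact set, with $|I|,|J|\le1$,
\[
 \|K_R^s\psi\|^2\le C|R|^{1+(2s-1)(1-2b^2s)} .
\]
\end{lmm}
\begin{proof}
We may assume that $\psi=\ee(h)$. Let $L:=\log(1/|R|)$ and fix $z_0\in R$. Let $\ell$ be the sequence $2bk_{z_0}$, restricted to the indices $1\le n\le1/|I|$ and $-1/|J|\le n\le-1$. Then $\|\ell\|^2=2b^2L+O(1)$ and $\inn{h,\ell}=O(1)$. For $z\in R$,
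\[
 \inn{k_z,\ell}=bL+O(1),\qquad|I||\partial_u\inn{k_z,\ell}|+|J||\partial_v\inn{k_z,\ell}|=O(1).
\]
For $\alpha\in\mathbb C$ put $\chi_\alpha:=e^{b^2L\alpha^2}\ee(h+\alpha\ell)$. Since $|\alpha|^2+\Re(\alpha^2)=2(\Re\alpha)^2$, these estimates and Lemma \ref{lem:second} give
\begin{align*}
 \log\|\chi_\alpha\|^2&\le4b^2(\Re\alpha)^2L+C(1+|\alpha|^2),\\
 \log\|K_R\chi_\alpha\|^2&\le\bigl(4b^2(\Re\alpha+1)^2-2-2b^2\bigr)L+C(1+|\alpha|^2),
\end{align*}
with $C$ independent of $R$. Let $\eta$ be a unit vector with compact spectral support for $\log K_R$. Apply the three lines theorem on $0\le\Re w\le1$ to the function
\[
 w\mapsto e^{C'w^2}\inn{K_R^{\bar w}\eta,\chi_{s-w}},
\]
with $C'$ large and independent of $R$. Evaluating at $w=s$ gives
\[
 \log\|K_R^s\ee(h)\|^2\le\bigl(4b^2s^2-2s(1+b^2)\bigr)L+C,
\]
which is the claim.
\end{proof}

\section{Evaluation of the path integral}\label{sec:path}
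In this section $\zeta$ is a complex variable, and $\mu$ is defined by \eqref{eq:zeta}. On the strip $0\le\Im\zeta\le\pi$ we have $\Im\mu\le0$, so the operator $S_\mg^\zeta(O):=S_\mg(O)$ is a contraction. For $0\le\Im\zeta<\pi(1+b^2)$, define
\[
 S^\zeta(R):=\Phi(\zeta+\log K_R).
\]
By \S\ref{app:Phi}, this is a contraction when $\Im\zeta\le\pi$. It is bounded, uniformly in $R$, when $\Im\zeta$ stays away from $\pi(1+b^2)$. Both families are strongly continuous in $\zeta$, and holomorphic in the interior.

\subsection{Exact factorization}
\begin{lmm}\label{lem:factor}
For a polygon $O$, the product $S^\zeta(O):=S^\zeta(R_N)\cdots S^\zeta(R_1)$ depends neither on the grid nor on the listing of the cells.
\end{lmm}
\begin{proof}
Two admissible listings differ by transpositions of adjacent unrelated cells, and their volumes commute. Suppose that a null line cuts a diamond $D$ into an earlier part $D_-$ and a later part $D_+$. By Lemmas \ref{lem:exchange} and \ref{lem:add},
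\[
 [\log K_{D_+},\log K_{D_-}]=i\hbar,\qquad K_D=K_{D_+}\dotplus K_{D_-}.
\]
So Lemma \ref{lem:exp} gives $S^\zeta(D)=S^\zeta(D_+)S^\zeta(D_-)$. By cutting first into columns and then into cells, we see that $S^\zeta(D)$ equals the product over any subdivision of $D$. If one grid refines another, list the fine cells one coarse cell at a time; this shows that the two products agree. Any two grids have a common refinement.
\end{proof}

\subsection{Convergence for complex coupling}
\begin{lmm}\label{lem:complex}
If $0<\Im\zeta<\pi$, then $S_\mg^\zeta(O)\to S^\zeta(O)$ strongly as the mesh tends to zero.
\end{lmm}
\begin{proof}
All admissible grids refine the smallest grid containing $\partial O$, and products of strongly convergent contractions converge strongly. So we may assume that $O$ is a diamond $D$. Since $b<1$, we can fix $s\in(\frac12,1)$ so close to $\frac12$ that
\[
 2b^2s<1,\qquad s+\tfrac12<b^{-2},\qquad\theta_0:=\pi(1+b^2)-2\hbar s>0 .
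\]
By Vitali's theorem for vector-valued functions, it suffices to treat $0<\Im\zeta<\theta_0$. It also suffices to prove convergence on each $\psi\in\md$.

Let $R_1,\dots,R_N$ be the cells of $D$. Write $K_j:=K_{R_j}$, $B_j:=e^{-i\mu K_j}$ and $S_j:=S^\zeta(R_j)$. For $\chi\in\mh$, put
\[
 \chi_j:=(B_N\cdots B_{j+1})^*\chi,\qquad\psi_j:=S_{j-1}\cdots S_1\psi .
\]
By Lemma \ref{lem:factor} and telescoping,
\[
 \inn{\chi,(S_\mg^\zeta(D)-S^\zeta(D))\psi}=\sum_j\inn{\chi_j,(B_j-S_j)\psi_j}.
\]
By \eqref{eq:small} and \eqref{eq:zeta}, for all $r>0$,
\[
 |e^{-i\mu r}-\Phi(\zeta+\log r)|\le C\min(1,r^{s+1/2})\le C\min(1,r)^{1/2}r^s .
\]
Since $\Im\mu<0$, we also have $1-|e^{-i\mu r}|^2\ge c\min(1,r)$. Therefore
\[
 c\sum_j\|\min(1,K_j)^{1/2}\chi_j\|^2\le\sum_j\bigl(\|\chi_j\|^2-\|B_j^*\chi_j\|^2\bigr)\le\|\chi\|^2,
\]
because $B_j^*\chi_j=\chi_{j-1}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:tele}
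 \|(S_\mg^\zeta(D)-S^\zeta(D))\psi\|^2\le C\sum_j\|K_j^s\psi_j\|^2 .
\end{equation}

We claim that $\|K_j^s\psi_j\|\le C\|K_j^s\psi\|$, with $C$ independent of $j$ and $\mg$. Write $R_j=I\times J$, and let $I_-,J_-$ be the parts of the sides of $D$ to the left of $I,J$. The cells of $D$ that precede $R_j$ fill the three diamonds
\[
 D_1=I_-\times J,\qquad D_2=I\times J_-,\qquad D_3=I_-\times J_-,
\]
where empty ones are omitted. These cells may be listed first. The remaining cells among $R_1,\dots,R_{j-1}$ are unrelated to $R_j$. So Lemma \ref{lem:factor} gives
\[
 \psi_j=T\,S^\zeta(D_1)S^\zeta(D_2)S^\zeta(D_3)\psi,
\]
where $T$ is a contraction that commutes with $K_j$. By Lemma \ref{lem:exchange},
\[
 K_j^{ir}S^\zeta(D_l)K_j^{-ir}=S^{\zeta-\kappa_lr}(D_l),\qquad(\kappa_1,\kappa_2,\kappa_3)=(\hbar,\hbar,2\hbar).
\]
Since $\Im\zeta+2\hbar s<\pi(1+b^2)$, Lemma \ref{lem:cont} applies. It gives
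\[
 K_j^sS^\zeta(D_l)=S^{\zeta+i\kappa_ls}(D_l)K_j^s\qquad\text{on }\dom K_j^s .
\]
The three operators $S^{\zeta+i\kappa_ls}(D_l)$ are bounded by a constant that depends only on $b$, $s$ and $\zeta$. This proves the claim.

By Lemma \ref{lem:frac}, the right side of \eqref{eq:tele} is now at most $C\sum_j|R_j|^{1+\delta}$, where $\delta=(2s-1)(1-2b^2s)>0$. This tends to zero with the mesh.
\end{proof}

\subsection{Passing to real coupling}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T_\mg(\zeta)$ be the product in item 3, and let $T(\zeta)$ be the same product with $S^\zeta$ in place of $S_\mg^\zeta$. The case $k=0$ is included. By Lemma \ref{lem:complex}, $T_\mg(\zeta)\to T(\zeta)$ strongly inside the strip $0<\Im\zeta<\pi$.

Conjugation by $e^{isP/b}$ multiplies each Weyl operator by a character of $s$. So by \eqref{eq:scale} there is a real constant $\gamma$, equal to $0$ if $k=0$, such that
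\[
 T_\mg(\zeta+s)=e^{i\gamma s}e^{-isP/b}T_\mg(\zeta)e^{isP/b},\qquad s\in\R .
\]
Let $\chi,\psi$ have bounded spectral support for $P$. Analytic continuation in $s$ gives
\begin{equation}\label{eq:rotate}
 \inn{\chi,T_\mg(\zeta+i\theta)\psi}=e^{-\gamma\theta}\inn{e^{\theta P/b}\chi,T_\mg(\zeta)e^{-\theta P/b}\psi}
\end{equation}
whenever $\zeta$ and $\zeta+i\theta$ lie in the closed strip. The same identity holds for $T$. Taking $\zeta$ in the interior and $\zeta+i\theta$ on the boundary, we obtain weak convergence on both boundary lines. Together with Lemma \ref{lem:factor}, this proves the main assertion and item 3.

If $\mu<0$, then $S(O)$ is unitary because $|\Phi|=1$ on $\R$. Weak convergence of unitaries to a unitary is strong, so item 1 follows.

Let $\mu>0$. Then \eqref{eq:defect} is the second identity in \eqref{eq:modulus}. For $0<\theta<\pi$ and $\psi$ as above, \eqref{eq:rotate} gives
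\[
 f(P)S_\mg^\zeta(O)\psi=f(P)e^{\theta P/b}\,S_\mg^{\zeta-i\theta}(O)\,e^{-\theta P/b}\psi,
\]
and likewise for $S^\zeta(O)$. The operator $f(P)e^{\theta P/b}$ is bounded, so the right side converges in norm by Lemma \ref{lem:complex}. This proves item 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
The three assertions follow from Lemmas \ref{lem:factor}, \ref{lem:shift} and \ref{lem:cov}, respectively. For the last one, note that $g$ maps grids to grids and preserves the causal order.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:classical}]
Let $V:=\int_De^{2\varphi_h}$. By the definition of $\fk_D$, we have $\inn{\psi_b,K_D\psi_b}\to V$. For small $b$, the kernels in \eqref{eq:Xi} are dominated by a fixed integrable function, so $\limsup\|K_D\psi_b\|^2\le V^2$. Hence the spectral measure of $K_D$ in the state $\psi_b$ concentrates at $V$. Since $2\mu\sin(\pi b^2)\to2\pi\tilde\mu$, the claim follows from \eqref{eq:defect}.
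\end{proof}

\section{Long times and quantization}\label{sec:long}
Let $D_0:=(0,2\pi)\times(0,2\pi)$ and $D_n:=\sigma^nD_0$. These are the cells of the grid formed by the lines $u=0$ and $v=0$. Let $\Sigma_n$ be the past boundary of $D_n$. It is a zigzag, and $S(\Sigma_{n+1},\Sigma_n)=S(D_n)$.

\subsection{Existence of the big bang states}\label{sec:exist}
Fix a diamond $R$. By \eqref{eq:scale} and the Stone--von Neumann theorem, we may write $\mh=L^2(\R,\dd y)\otimes\mathcal K$, with $\sy=y$ and $\log K_R=-i\hbar\partial_y$. Call $f\otimes\xi$ a \emph{packet} if $f\in C_c^\infty(0,\infty)$. Packets are total in $\mh_+$.

For real $\lambda<0$, we have $\log K_R+\lambda\sy=e^{-i\lambda y^2/2\hbar}(\log K_R)e^{i\lambda y^2/2\hbar}$. If $f$ is supported in $(2c,\infty)$ and $p>-c|\lambda|$, then the phase in $\int e^{i(\lambda y^2/2-py)/\hbar}f(y)\,\dd y$ has derivative at least a constant times $|p|+|\lambda|$ in absolute value. Repeated integration by parts therefore gives, for every packet $\psi$ and $\lambda\to-\infty$,
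\begin{equation}\label{eq:packet}
 \bigl\|1_{(-c|\lambda|,\infty)}(\log K_R+\lambda\sy)\,\psi\bigr\|=O(|\lambda|^{-2}).
\end{equation}
By \eqref{eq:small}, $|\Phi(w)-1|\le C\min(1,e^{\Re w})$ for $0\le\Im w\le\pi$. So \eqref{eq:sigma} and \eqref{eq:packet} give
\[
 \sum_{n<0}\|(S(\sigma^nR)-1)\psi\|<\infty .
\]

This has two consequences. First, taking $R=D_0$, we see that $S(\Sigma,\Sigma_{-n})$ converges strongly on $\mh_+$ as $n\to\infty$, for every zigzag $\Sigma$. Call the limit $\Theta_\Sigma$. Clearly $\Theta_{\Sigma'}=S(\Sigma',\Sigma)\Theta_\Sigma$.

Second, $S(\sigma^{-n}O)\to1$ strongly on $\mh_+$ for every polygon $O$, since this operator is a fixed number of contractions that each tend to $1$ on $\mh_+$. Apply this to the region between $\Sigma$ and some $\Sigma_{-m}\le\Sigma$. It shows that $S(\Sigma,\sigma^{-n}\Sigma)$ also converges to $\Theta_\Sigma$. As $\sigma$ commutes with $G$, and $U(g)$ preserves $\mh_+$, Theorem \ref{thm:local} gives $\Theta_{g\Sigma}=U(g)\Theta_\Sigma U(g)^*$. This proves the first part of Theorem \ref{thm:wave}.

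\subsection{A conservation law and asymptotic completeness}
In this subsection $\zeta$ is real. Put $\sx_n:=\zeta+\log K_{D_n}=\sx_0+2n\sy$, so that $S_n:=S(D_n)=\Phi(\sx_n)$. Write $\Theta_n:=\Theta_{\Sigma_n}$. For $r\in\{1,b^{-2}\}$, define
\[
 L_n:=e^{r\sy}\dotplus e^{-r\sy}\dotplus e^{r(\sx_n-\sy)},\qquad L:=2\cosh(r\sy).
\]

\begin{lmm}\label{lem:conserve}
We have $S_nL_nS_n^*=L_{n+1}$, and $L_n^{-1}\Theta_n=\Theta_nL^{-1}$ on $\mh_+$.
\end{lmm}
\begin{proof}
By the second identity of Lemma \ref{lem:sum}, $L_n=e^{r\sy}\dotplus S_n^*e^{-r\sy}S_n$. By the first identity,
\[
 S_nL_nS_n^*=e^{r\sy}\dotplus e^{r(\sx_n+\sy)}\dotplus e^{-r\sy}=L_{n+1}.
\]
For the second assertion, it now suffices to show that $L_n^{-1}\to L^{-1}$ strongly on $\mh_+$ as $n\to-\infty$.

Let $\eta$ be a packet for $D_0$. Let $F(w):=\pi^{-1/2}\int_w^\infty e^{-s^2}\dd s$. This entire function is bounded on horizontal strips, and tends to $1$ along them as $\Re w\to-\infty$. Also, $e^{rw/2}F(w)$ is bounded on $\R$. With $c$ as in \eqref{eq:packet}, put
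\[
 \mathsf z_n:=\sx_n-\sy+c|n|,\qquad\eta_n:=F(\mathsf z_n)\eta .
\]
By \eqref{eq:packet} with $\lambda=2n-1$, the spectral measure of $\mathsf z_n$ in any packet with the same support escapes to $-\infty$. Hence $\eta_n\to\eta$. By Lemma \ref{lem:cont},
\[
 e^{\pm r\sy/2}\eta_n=F(\mathsf z_n\pm ir\hbar/2)\,e^{\pm r\sy/2}\eta\to e^{\pm r\sy/2}\eta .
\]
Also, $\|e^{r(\sx_n-\sy)/2}\eta_n\|\le Ce^{-rc|n|/2}\to0$. So for $\psi=L\eta$,
\[
 \inn{\psi,L_n^{-1}\psi}\ge2\Re\inn{\psi,\eta_n}-\|L_n^{1/2}\eta_n\|^2\to\inn{\psi,L^{-1}\psi}.
\]
Since $0\le L_n^{-1}\le L^{-1}\le\frac12$, this implies $L_n^{-1}\psi\to L^{-1}\psi$. Such vectors $\psi$ are total in $\mh_+$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem \ref{thm:wave}]
Take $r=1$. In the factorization of \S\ref{sec:exist} for $R=D_0$, the operators $S_n$, $L_n$ and $\Theta_n$ act on the first factor only, so we discard $\mathcal K$.

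We use the following theorem of Takhtajan and Faddeev \cite[\S4 and Theorem 1]{TF}. For an irreducible pair with $[\sy,\sx]=i\hbar$, the operator $e^{\sy}+e^{-\sy}+e^{\sx}$ is essentially self-adjoint on a space of polynomials times Gaussians, and its closure has simple absolutely continuous spectrum filling $[2,\infty)$. With $\sx=\sx_0-\sy$, the form sum $L_0$ is a self-adjoint extension of this operator, so it equals the closure. Thus $L_0$ is unitarily equivalent to multiplication by $2\cosh y$ on $L^2(0,\infty)$.

Under this equivalence, Lemma \ref{lem:conserve} shows that $\Theta_0$ is an isometry of $L^2(0,\infty)$ that commutes with multiplication by an injective function. It is therefore multiplication by a function of modulus one, and so it is unitary. Hence every $\Theta_\Sigma$ is unitary.

The same arguments apply with $n\to+\infty$ and $\mh_-$ in place of $n\to-\infty$ and $\mh_+$. They show that $S(\Sigma_n,\Sigma_0)^*$ converges strongly on $\mh_-$ to a unitary $\widetilde\Theta:\mh_-\to\mh$, with $L_0^{-1}\widetilde\Theta=\widetilde\Theta L^{-1}$. Put $\mathcal R:=\widetilde\Theta^*\Theta_0$. Then
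\[
 \|\Theta_n\psi-\mathcal R\psi\|=\|\widetilde\Theta\mathcal R\psi-S(\Sigma_n,\Sigma_0)^*\mathcal R\psi\|\to0 .
\]
Since $S(\sigma^nO)\to1$ strongly on $\mh_-$ for every polygon $O$, the operators $\Theta_{\sigma^n\Sigma}$ have the same limit. Finally, $\mathcal R$ commutes with $\cosh\sy$ and maps $\mh_+$ to $\mh_-$. Hence $P\mathcal R=-\mathcal RP$.
\end{proof}

\subsection{The law of future infinity}
\begin{proof}[Proof of Theorem \ref{thm:scri}]
Put $F(\Sigma):=\|\Theta_\Sigma\psi\|^2$. The events $\{\tau\ge\Sigma\}$ are closed under intersections. They generate the Borel $\sigma$-algebra, because $\tau(x)\ge t$ holds exactly when $\tau$ lies above the zigzag $t-\operatorname{dist}(\cdot,x)$. This gives uniqueness, and covariance then follows from Theorem \ref{thm:wave}.

\emph{Existence.} Fix $m\ge1$ and a grid $\mg$ that contains $\Sigma_0$. Consider the finitely many zigzags in $\mg$ between $\Sigma_{-m}$ and $\Sigma_m$, and identify each with the set of cells below it. Let $\mathcal M(\Sigma)$ be the set of minimal cells among those between $\Sigma$ and $\Sigma_m$. These cells are pairwise unrelated, so their volumes commute. Hence
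\[
 p(\Sigma):=\sum_{A\subseteq\mathcal M(\Sigma)}(-1)^{|A|}F(\Sigma\cup A)=\Bigl\langle\Theta_\Sigma\psi,\prod_{R\in\mathcal M(\Sigma)}\bigl(1-S(R)^*S(R)\bigr)\Theta_\Sigma\psi\Bigr\rangle\ge0 .
\]
In the sum $\sum_{\Sigma'\ge\Sigma}p(\Sigma')$, the coefficient of $F(\Sigma'')$ is $\sum_A(-1)^{|A|}$, where $A$ ranges over the sets of maximal cells of $\Sigma''\setminus\Sigma$. This vanishes unless $\Sigma''=\Sigma$. So the sum equals $F(\Sigma)$. Putting the remaining mass $1-F(\Sigma_{-m})$ at $-\infty$, we obtain a probability measure $\mathbb P_{\mg,m}$ on $\mathcal T$ with $\mathbb P_{\mg,m}(\tau\ge\Sigma)=F(\Sigma)$ for all these zigzags.

The pairs $(\mg,m)$ form a directed set. Let $\mathbb P_\psi$ be a weak cluster point of this net of measures. The set $\{\tau\ge\Sigma\}$ is closed, and it lies in the open set where $\tau>\Sigma-\ep$ everywhere. Therefore
\[
 F(\Sigma)\le\mathbb P_\psi(\tau\ge\Sigma)\le F(\Sigma-\ep)=\|\Theta_\Sigma e^{-i\ep H_0}\psi\|^2 .
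\]
Letting $\ep\to0$ gives $\mathbb P_\psi(\tau\ge\Sigma)=F(\Sigma)$.

\emph{The two atoms.} By \S\ref{sec:exist}, $\Theta_{\Sigma_{-n}}\psi\to\psi$, so $\mathbb P_\psi(\tau\equiv-\infty)=0$. Next, $\mathbb P_\psi(\tau\equiv+\infty)=\lim_{n\to\infty}F(\Sigma_n)$. By density, we may compute this limit assuming that $\psi$ has bounded spectral support for $P$.

Let $\Theta_n^\circ$ and $\mathcal R$ be the operators of Theorem \ref{thm:wave} for the coupling $-\mu$. Put $\eta:=e^{-\pi P/b}\psi$ and $\eta_n:=\Theta_n^\circ\eta$. Apply \eqref{eq:rotate} to $S(\Sigma_n,\Sigma_{-m})$ with $\theta=\pi$, and let $m\to\infty$. This gives
\[
 \Theta_{\Sigma_n}\psi=e^{\pi P/b}\eta_n .
\]
Now use Lemma \ref{lem:conserve} for the coupling $-\mu$, with $r=b^{-2}$, so that $r\sy/2=\pi P/b$. Since $P\mathcal R=-\mathcal RP$,
\begin{align*}
 \|e^{\pi P/b}\eta_n\|^2+\|e^{-\pi P/b}\eta_n\|^2&\le\|L_n^{1/2}\eta_n\|^2=\|L^{1/2}\eta\|^2\\
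 &=\|e^{\pi P/b}\mathcal R\eta\|^2+\|e^{-\pi P/b}\mathcal R\eta\|^2 .
\end{align*}
We know that $\eta_n\to\mathcal R\eta$. By lower semicontinuity, each term on the left has lower limit at least the corresponding term on the right. So both terms converge, and
\[
 F(\Sigma_n)\to\|e^{\pi P/b}\mathcal R\eta\|^2=\|e^{-2\pi P/b}\psi\|^2 .
\]
This proves \eqref{eq:prob}.
\end{proof}

\subsection{The local algebras}
\begin{proof}[Proof of Theorem \ref{thm:net}]
A zigzag through the spatial corners of $D$ lies in $\overline D\cup\overline{D'}$. If $\Sigma$ and $\Sigma'$ are two such zigzags, then so is $\Sigma'':=\max(\Sigma,\Sigma')$. In a fine enough grid, each cell between $\Sigma$ and $\Sigma''$ lies in $D$ or in $D'$. So $S(\Sigma'',\Sigma)$ is a product of unitaries from $\fa_0(D)$ and $\fa_0(D')$, and it normalizes $\fa_0(D)$. The same holds for $\Sigma'$. Hence $\fa(D)$ does not depend on the zigzag.

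If $D_1\subseteq D_2$, then one zigzag passes through the spatial corners of both diamonds, which gives item 1. The diamonds $D$ and $D'$ have the same corners, so item 2 follows from Lemma \ref{lem:duality} and the unitarity of $\Theta_\Sigma$. Item 3 follows from \eqref{eq:U} and Theorem \ref{thm:wave}. Item 4 holds because translation by $(s,s')$ in $(u,v)$ is implemented by $\exp\{-is(P^2+N_+)-is'(P^2+N_-)\}$.

For item 5, approximate the graph by a zigzag $\Sigma$ with very short segments. The diamonds whose corners are the endpoints of five consecutive segments then lie in the given open set, and they cover $\Sigma$. Every $W(h)$ equals $e^{i\phi(f)}$ for some $f$ supported in their union. Indeed, one may take $f$ proportional to $(\partial_t^2-\partial_x^2)(\chi\varphi_h)$, where $\chi$ is a smooth step across $\Sigma$. By a partition of unity and irreducibility, the free algebras of these diamonds generate $\mathcal B(\mh)$. Conjugating by $\Theta_\Sigma$ gives item 5.

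Item 6 follows by the standard argument. Let $\psi\ne0$ have bounded energy, and let $\chi$ be orthogonal to $\fa(D)\psi$. Choose $D_1$ with $\overline{D_1}\subseteq D$, and let $B_1,\dots,B_k\in\fa(D_1)$. Writing $B(s)$ for the translate of $B$ by $s\in\R^2$, the function $\inn{\chi,B_1(s_1)\cdots B_k(s_k)\psi}$ vanishes when all $s_j$ are small. By item 4 it is the boundary value of a function holomorphic in a tube, so it vanishes identically. By items 1, 3 and 5, the translates of $\fa(D_1)$ generate $\mathcal B(\mh_+)$. Hence $\chi=0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHK} D. Anninos, T. Hertog and J. Karlsson. Quantum Liouville cosmology. Preprint, 2025.
\bibitem{A} H. Araki. A lattice of von Neumann algebras associated with the quantum theory of a free Bose field. \emph{J. Math. Phys.} 4, 1963.
\bibitem{BFR} D. Bahns, K. Fredenhagen and K. Rejzner. Local nets of von Neumann algebras in the sine-Gordon model. \emph{Comm. Math. Phys.} 383, 2021.
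\bibitem{BGKRV} G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes and V. Vargas. The Virasoro structure and the scattering matrix for Liouville conformal field theory. arXiv:2204.02745.
\bibitem{CJZ} D. Cangemi, R. Jackiw and B. Zwiebach. Physical states in matter-coupled dilaton gravity. \emph{Ann. Physics} 245, 1996.
\bibitem{C1} S. Chatterjee. Rigorous results for timelike Liouville field theory. arXiv:2504.02348.
\bibitem{C2} S. Chatterjee. Exact calculations beyond charge neutrality in timelike Liouville field theory. arXiv:2601.19097.
\bibitem{C3} S. Chatterjee. A Lorentzian construction of timelike Liouville field theory on the cylinder. arXiv:2605.29203.
\bibitem{CT} T. Curtright and C. Thorn. Conformally invariant quantization of the Liouville theory. \emph{Phys. Rev. Lett.} 48, 1982.
\bibitem{DKRV} F. David, A. Kupiainen, R. Rhodes and V. Vargas. Liouville quantum gravity on the Riemann sphere. \emph{Comm. Math. Phys.} 342, 2016.
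\bibitem{FKV} L. D. Faddeev, R. M. Kashaev and A. Yu. Volkov. Strongly coupled quantum discrete Liouville theory I: algebraic approach and duality. \emph{Comm. Math. Phys.} 219, 2001. arXiv:hep-th/0006156.
\bibitem{FS} S. Fredenhagen and V. Schomerus. On minisuperspace models of S-branes. \emph{JHEP} 12, 2003.
\bibitem{GN} J.-L. Gervais and A. Neveu. The dual string spectrum in Polyakov's quantization I. \emph{Nucl. Phys. B} 199, 1982.
\bibitem{GKRV} C. Guillarmou, A. Kupiainen, R. Rhodes and V. Vargas. Conformal bootstrap in Liouville theory. \emph{Acta Math.} 233, 2024.
\bibitem{K} R. M. Kashaev. The quantum dilogarithm and Dehn twists in quantum Teichm\"uller theory. In \emph{Integrable Structures of Exactly Solvable Two-Dimensional Models of Quantum Field Theory}, Kluwer, 2001.
\bibitem{LR} H. Lange and H. S. Reall. Quantum critical collapse to an extremal black hole. arXiv:2611.33264.
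\bibitem{MT} C. Meneghelli and J. Teschner. Integrable light-cone lattice discretizations from the universal R-matrix. arXiv:1504.04572.
\bibitem{N} E. Nelson. Feynman integrals and the Schr\"odinger equation. \emph{J. Math. Phys.} 5, 1964.
\bibitem{RT} D. Ridout and J. Teschner. Integrability of a family of quantum field theories related to sigma models. arXiv:1102.5716.
\bibitem{Se} G. Segal. Unitary representations of some infinite dimensional groups. \emph{Comm. Math. Phys.} 80, 1981.
\bibitem{Sh} D. Shale. Linear symmetries of free boson fields. \emph{Trans. Amer. Math. Soc.} 103, 1962.
\bibitem{ST} A. Strominger and T. Takayanagi. Correlators in timelike bulk Liouville theory. \emph{Adv. Theor. Math. Phys.} 7, 2003.
\bibitem{TF} L. A. Takhtajan and L. D. Faddeev. On the spectral theory of one functional-difference operator from conformal field theory. \emph{Izv. Math.} 79, 2015. arXiv:1408.0307.
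\bibitem{T} J. Teschner. A lecture on the Liouville vertex operators. arXiv:hep-th/0303150.
\bibitem{W} S. L. Woronowicz. Quantum exponential function. \emph{Rev. Math. Phys.} 12, 2000.
\end{thebibliography}

\appendix
\section{Appendix}
This appendix records the properties of the quantum dilogarithm, of Weyl pairs, and of the free field that were used above.

\subsection{The quantum dilogarithm}\label{app:Phi}
In the notation of \cite[Appendix]{FKV}, $\Phi(w)=e_b(w/2\pi b)$. The following identities are found there:
\begin{gather*}
 \overline{\Phi(w)}=1/\Phi(\bar w),\qquad\Phi(w)\Phi(-w)=\Phi(0)^2e^{iw^2/2\hbar},\\
 \Phi(w-ir\hbar/2)=(1+e^{rw})\,\Phi(w+ir\hbar/2),\qquad r\in\{1,b^{-2}\}.
\end{gather*}
So for real $s$ we have $|\Phi(s)|=1$ and
\begin{equation}\label{eq:modulus}
 |\Phi(s+i\hbar/2)|^2=\frac1{1+e^s},\qquad|\Phi(s+i\pi)|^2=\frac1{1+e^{s/b^2}} .
\end{equation}
Let $1<\beta<\min(2,b^{-2})$. Moving the contour in \eqref{eq:Phi} to $\Im p=\beta$ crosses only the pole at $p=i$, and gives
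\begin{equation}\label{eq:small}
 \Phi(w)=1+\frac{ie^w}{2\sin(\pi b^2)}+O(e^{\beta\Re w}),\qquad\Re w\le0,
\end{equation}
uniformly on closed substrips of $|\Im w|<\pi(1+b^2)$. By the inversion relation, $|\Phi(w)|$ is comparable to $e^{-\Re w\,\Im w/\hbar}$ for $\Re w\ge0$ on such substrips. Hence $\Phi$ is bounded on $0\le\Im w\le\theta$ for each $\theta<\pi(1+b^2)$. By the maximum principle, $|\Phi|\le1$ on $0\le\Im w\le\pi$.

We also use the pentagon identity \cite[eq.~(20)]{FKV}, \cite{W}: if $[\sy,\sx]=i\hbar$, then
\begin{equation}\label{eq:pentagon}
 \Phi(\sx)\Phi(\sy)=\Phi(\sy)\Phi(\sx+\sy)\Phi(\sx).
\end{equation}

\subsection{Weyl pairs}
\begin{lmm}\label{lem:cont}
Let $K$ be positive, self-adjoint and injective. Let $B(w)$ be a bounded family of operators, weakly continuous on $0\le\Re w\le s$ and holomorphic inside, with $B(ir)=K^{ir}B(0)K^{-ir}$ for real $r$. Then $B(0)$ preserves $\dom K^s$, and $K^sB(0)=B(s)K^s$ on this domain.
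\end{lmm}
\begin{proof}
Let $\psi\in\dom K^s$, and let $\eta$ have compact spectral support for $\log K$. The functions $\inn{K^{\bar w}\eta,B(0)\psi}$ and $\inn{\eta,B(w)K^w\psi}$ agree on the imaginary axis, and hence at $w=s$. Such $\eta$ form a core for $K^s$.
\end{proof}

The next identities are known; see \cite{W} and \cite[\S4.2]{T}. We prove them because we need the exact form domains.

\begin{lmm}\label{lem:sum}
If $[\sy,\sx]=i\hbar$ and $r\in\{1,b^{-2}\}$, then
\[
 \Phi(\sx)e^{r\sy}\Phi(\sx)^*=e^{r\sy}\dotplus e^{r(\sx+\sy)},\qquad\Phi(\sx)^*e^{-r\sy}\Phi(\sx)=e^{-r\sy}\dotplus e^{r(\sx-\sy)} .
\]
\end{lmm}
\begin{proof}
By the Stone--von Neumann theorem, we may take $\sx=s$ and $\sy=i\hbar\partial_s$ on $L^2(\R,\dd s)$. Put $\theta:=r\hbar/2\le\pi$. The domain of $e^{r\sy/2}$ is the Hardy space $H^2$ of the strip $0<\Im s<\theta$, and $e^{r\sy/2}\psi=\psi(\cdot+i\theta)$.

Let $m$ be holomorphic near the closed strip, with $|m^{\pm1}|\le Ce^{C|s|}$ there and $|m|=1$ on $\R$. For $\psi\in L^2$, we claim that $m\psi\in H^2$ if and only if
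\[
 e^{-\ep s^2}\psi\in H^2\ \text{ for all }\ep>0,\qquad\text{and}\qquad\int_\R|(m\psi)(s+i\theta)|^2\,\dd s<\infty .
\]
For necessity, multiply $m\psi$ by the bounded holomorphic function $e^{-\ep s^2}/m$. For sufficiency, note that $e^{-\ep s^2}m\psi\in H^2$, and that its values on both boundary lines converge in $L^2$ as $\ep\to0$. Since $e^{r\sy/2}$ is closed, $m\psi\in H^2$.

Apply this with $m=1$, $m=e^{-is^2/2\hbar}$ and $m=1/\Phi$. The corresponding forms $\|e^{r\sy/2}m\psi\|^2$ are those of $e^{r\sy}$, $e^{r(\sx+\sy)}$ and $\Phi(\sx)e^{r\sy}\Phi(\sx)^*$. By \eqref{eq:modulus}, the weights $|m(s+i\theta)|^2$ are $1$, $e^{rs}$ and $1+e^{rs}$. So the third form is the sum of the first two, domains included. The second identity follows by complex conjugation, which sends $\sy$ to $-\sy$ and $\Phi(\sx)$ to $\Phi(\sx)^*$.
\end{proof}

\begin{lmm}\label{lem:exp}
If $[\log K_+,\log K_-]=i\hbar$ and $0\le\Im\zeta<\pi(1+b^2)$, then
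\[
 \Phi\bigl(\zeta+\log(K_+\dotplus K_-)\bigr)=\Phi(\zeta+\log K_+)\,\Phi(\zeta+\log K_-).
\]
\end{lmm}
\begin{proof}
For real $\zeta$, put $\sy=\zeta+\log K_+$ and $\sx=\log K_--\log K_+$. By Lemma \ref{lem:sum} with $r=1$, the left side is $\Phi(\sx)\Phi(\sy)\Phi(\sx)^*$. By \eqref{eq:pentagon}, this equals $\Phi(\sy)\Phi(\sx+\sy)$, which is the right side. Both sides are strongly continuous in $\zeta$ up to the real axis and holomorphic above it, so the identity extends.
\end{proof}

\subsection{Two facts about the free field}
\begin{lmm}\label{lem:duality}
For a proper diamond $D$, the commutant $\fa_0(D)'$ is generated by the operators $W(h)$, $h\in\fs$, for which $\varphi_h$ vanishes near $\overline D$. Moreover, $\fa_0(D)'=\fa_0(D')$.
\end{lmm}
\begin{proof}
Araki's theorem \cite{A} says that the commutant of the Weyl operators of a real subspace of $\ell^2$ is generated by the Weyl operators of its symplectic complement. Here the complement consists of those $h\in\ell^2$ for which the distribution $\varphi_h$ vanishes on $D=I\times J$.

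Such a wave has the form $F_1(u)+F_2(v)$, where $F_1$ and $F_2$ are linear functions with a common slope plus periodic $H^{1/2}$ functions. After moving a constant, $F_1=0$ on $I$ and $F_2=0$ on $J$. Subtract a smooth wave with the same slope that vanishes near $\overline D$. There remain two $H^{1/2}$ functions on the circle, supported in the closed arcs complementary to $I$ and $J$. By dilating and mollifying, they are limits of smooth functions supported in the open arcs. This proves the first assertion.

A smooth wave that vanishes near $\overline D$ has Cauchy data compactly supported in $D'$. So its Weyl operator is $e^{i\phi(f)}$ for some $f\in C_c^\infty(D',\R)$. This gives $\fa_0(D)'\subseteq\fa_0(D')$, and the reverse inclusion is the locality of the free field.
\end{proof}

\begin{lmm}\label{lem:implement}
For $g\in G$ there is a unitary $U(g)$ satisfying \eqref{eq:U}, unique up to a phase. It maps each coherent vector to a multiple of a Gaussian vector.
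\end{lmm}
\begin{proof}
The map $\varphi\mapsto\varphi\circ g$ on waves preserves $\fs$ and is a bounded symplectic transformation of $\ell^2$. Its antilinear part has a rapidly decreasing matrix. For the nonzero modes this is proved in \cite{Se}, and the zero mode adds terms of finite rank with the same property.

By Shale's theorem \cite{Sh}, the transformation is implemented by a unitary that sends $\Omega$ to a multiple of $\Gamma(Z,0)$. Here $Z$ is symmetric, $\|Z\|<1$, and $Z$ is the product of the antilinear part with a bounded operator. So its rows have rapidly decreasing norms, and by symmetry its entries decrease rapidly.

The function $\log\mathcal J_g$ is a smooth wave, so the last term in \eqref{eq:U} is implemented by a Weyl operator. Hence $U(g)\ee(h)$ is a multiple of $W(h')\Gamma(Z,0)$ for some $h'\in\fs$, and this is a multiple of $\Gamma(Z,h'-Z\bar h')$. Uniqueness, and with it the projective group law, follows from irreducibility.
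\end{proof}

\end{document}
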